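\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
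\newcommand{\ra}{\rangle}

\title[The Funk Transform on Homogeneous Spaces]{The Funk Transform on Compact Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the round spheres are the only compact homogeneous Riemannian manifolds of nonzero Euler characteristic on which a nonzero function can integrate to zero over every closed geodesic. The invariant metric is arbitrary. We also show that a compact geodesic orbit space carrying such a function is covered by a sphere.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected homogeneous Riemannian manifold of positive dimension. For a continuous function $f$ on $M$ and a closed geodesic $\gamma$ of any length, put
$$
\hat f(\gamma)=\int_\gamma f\,ds .
$$
The map $f\mapsto\hat f$ is the {\it Funk transform}, or periodic X-ray transform, of $M$. The question of its injectivity goes back to Funk and has been studied extensively for symmetric spaces. We answer it for the two larger classes in the following theorems.

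\begin{theorem}\label{euler}
Assume that $M$ has nonzero Euler characteristic. Then the Funk transform of $M$ is injective if and only if $M$ is not a round sphere.
\end{theorem}

\begin{theorem}\label{go}
Assume that $M$ is a geodesic orbit space and that no covering space of $M$ is diffeomorphic to a sphere $S^n$, $n\ge1$. Then the Funk transform of $M$ is injective.
\end{theorem}

Theorem \ref{euler} applies to every invariant metric on every generalized flag manifold. A {\it geodesic orbit space} is one in which each geodesic is an orbit of a one-parameter group of isometries. Symmetric, weakly symmetric, normal homogeneous, naturally reductive and isotropy irreducible spaces all have this property.

The proof of Theorem \ref{euler} rests on the first part of the next result. Its second part shows that in Theorem \ref{go} it is not enough to exclude the spheres themselves: the transform has a kernel for naturally reductive metrics on $\R P^3$ arbitrarily close to the round one.

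\begin{theorem}\label{top}
Let $\SO(3)$ carry a left-invariant metric whose eigenvalues with respect to a bi-invariant one are $1/a_1$, $1/a_2$, $1/a_3$.

{\rm(1)} If $a_1,a_2,a_3$ are distinct, then the Funk transform is injective.

{\rm(2)} If $a_1=a_2\ne a_3$ and $a_3<2a_1$, then it is not injective.
\end{theorem}

We will use the classical description of the kernel on a sphere.

\begin{theorem}[Funk \cite{Fu}]\label{Funk}
A continuous function $f$ on a round sphere of dimension at least two satisfies $\hat f=0$ if and only if it is odd.
\end{theorem}

Injectivity is known for the projective spaces with their symmetric metrics \cite{He} and for flat tori of dimension at least two \cite{St}. Grinberg \cite{Gr} and Ilmavirta \cite{Il} treated compact groups with bi-invariant metrics. Klein, Thorbergsson and Verh\'oczki \cite{KTV} proved injectivity for all irreducible simply connected compact symmetric spaces except the spheres, and they needed only the shortest closed geodesics. They apply Theorem \ref{Funk} to totally geodesic spheres and follow the sign of $f$ along chains of antipodal points. We borrow this argument in Section \ref{sec:euler}.

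To our knowledge, the problem has remained open for the nonsymmetric spaces above. A remark in the introduction of the arXiv version of \cite{Il} extends the result for groups to left-invariant metrics. It presupposes that subgroups are totally geodesic, which is true only in the bi-invariant case, and Theorem \ref{top} (2) is a counterexample to that extension.

Our reductions by means of roots and fixed point sets are modelled on the classification of positively curved homogeneous spaces; see \cite{Be}, \cite{Wa}, \cite{BB} and \cite{WZ}. Flat totally geodesic submanifolds of normal homogeneous spaces are used for that purpose in \cite{XD}.

\section{Totally Geodesic Submanifolds}\label{sec:tg}

We say that $M$ has {\it property} (I) if its Funk transform is injective. Functions are complex valued.

\begin{proposition}\label{restrict}
Let $N\to M$ be a totally geodesic isometric immersion, for example a finite Riemannian covering. If $N$ has property {\rm(I)}, then so does the homogeneous space $M$. This applies when $N$ is a flat two-torus or a round $\R P^n$, $n\ge2$.
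\end{proposition}

\begin{proof}
If $\hat f=0$, then $f$ vanishes on the image of $N$ and on all its translates, and these cover $M$. Round projective spaces have property (I) by Theorem \ref{Funk}. Each character of a flat two-torus is constant on the leaves of some foliation by closed geodesics. Hence $\hat f=0$ forces all Fourier coefficients of $f$ to vanish.
\end{proof}

Write $M=G/H$ with $G$ compact and connected, and let $o=eH$. The kernel of the Funk transform is closed and $G$-invariant. If it is nonzero, it therefore contains a finite dimensional irreducible $G$-module.

Fix an $\Ad(G)$-invariant inner product $Q$ on $\g$ and put $\m=\h^\perp$. The metric is given on $\m$ by $Q(B\,\cdot,\cdot)$ for a positive operator $B$. A curve $g(t)o$ with $\omega=g^{-1}\dot g\in\m$ is a geodesic if and only if $\mu=B\omega$ satisfies Euler's equation
\begin{equation}\label{eq:euler}
\dot\mu=[\mu,\omega].
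\end{equation}
For $X\in\m$ and $Z\in\h$, the orbit $\exp(t(X+Z))o$ is a geodesic if and only if
\begin{equation}\label{eq:go}
[X+Z,BX]=0;
\end{equation}
see \cite{KV}. Thus $M$ is a geodesic orbit space {\it for $G$} when \eqref{eq:go} has a solution $Z$ for every $X$.

Let $\Sigma$ be a set of automorphisms of $G$ preserving $H$, $Q$ and $B$. They induce isometries of $M$ that fix $o$. The component $M^\Sigma$ of their common fixed point set through $o$ is totally geodesic. It is an orbit of the identity component of $G^\Sigma$, and its tangent space is $\m^\Sigma$. Elements of $G$ will be regarded as inner automorphisms. The following facts are known; compare \cite{Ni}.

\begin{proposition}\label{gofacts}
Let $M$ be a geodesic orbit space for $G$.

{\rm(1)} If $\Sigma\subset H$, then $M^\Sigma$ is a geodesic orbit space for the identity component of $G^\Sigma$.

{\rm(2)} If $Y\in\m$ commutes with $\h$, then $\Ad(\exp Y)$ preserves $\m$ and $B$.
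\end{proposition}

\begin{proof}
For (1), take $X\in\m^\Sigma$ and average \eqref{eq:go} over the closed group generated by $\Sigma$. For (2), pair \eqref{eq:go} with $Y$ to obtain $Q(BX,[Y,X])=0$.
\end{proof}

Let $T$ be a maximal torus of $G$ with root system $\cR$, which we regard as a subset of $\ft$ by means of $Q$. Let $\g_\alpha=\g_{-\alpha}$ be the real root planes. Assume for the rest of this section that $H$ is connected and that $T$ preserves $H$ and $B$. The root planes are inequivalent $T$-modules. Hence $\cR=\cR_\h\sqcup\cR_\m$, according to whether $\g_\alpha$ lies in $\h$ or in $\m$, and $B$ is scalar on each root plane in $\m$.

A Chevalley involution $\theta$ of $G$ acts as $-1$ on $\ft$ and as a reflection on each root plane. It therefore preserves $H$, $Q$ and $B$. A {\it plane subsystem} is the set of all roots in the span of two independent roots. It is the root system of the centralizer of a subtorus of $T$.

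\begin{proposition}\label{flats}
The space $M$ has property {\rm(I)} if some plane subsystem $\cR'$ satisfies one of the following conditions.

{\rm(1)} It has type $A_1\times A_1$ and lies in $\cR_\m$.

{\rm(2)} It has type $B_2$ and its long roots lie in $\cR_\m$.

{\rm(3)} It has type $G_2$ and at most one pair $\pm\alpha$ of its roots lies in $\cR_\h$.

{\rm(4)} It has type $A_2$ and lies in $\cR_\m$, and either $B$ has the same eigenvalue on its three root planes or $M$ is a geodesic orbit space for $G$.
\end{proposition}

\begin{proof}
In each case we find a flat totally geodesic two-torus. In the first three cases there are orthogonal roots $\alpha,\beta\in\cR'\cap\cR_\m$ and a set $\Sigma\subset T$ with $\g^\Sigma=\ft+\g_\alpha+\g_\beta$. Indeed, in (1) the subtorus defining $\cR'$ will do. In (2) and (3) we take $\alpha$ long and adjoin the element $-1$ of the root subgroup $\SU(2)_\alpha$. The fixed algebra of $\Sigma\cup\{\theta\}$ is then a two-dimensional Abelian subalgebra contained in $\m$, and the corresponding fixed point set is a flat torus.

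In (4), let $b_1,b_2,b_3$ be the three eigenvalues, and let $X=X_1+X_2+X_3$ have one summand in each root plane. Pairing \eqref{eq:go} with $X_1$ gives $(b_3-b_2)Q([X_2,X_3],X_1)=0$. So the $b_j$ are equal under either hypothesis. The circulant matrices in $\SU(3)$ form a maximal torus whose Lie algebra consists of matrices with zero diagonal. This algebra lies in an eigenspace of $B$, and the orbit of the torus through $o$ is totally geodesic by \eqref{eq:go}.
\end{proof}

\section{Proof of Theorem \ref{top}}\label{sec:top}

Identify $\so(3)$ with $\R^3$ and its cross product, and extend the scalar product $\la\,,\ra$ bilinearly to $\C^3$. With $A=\diag(a_1,a_2,a_3)$, equation \eqref{eq:euler} reads $\dot\mu=\mu\times A\mu$. For part (1) we assume $0<a_1<a_2<a_3$ and put
$$
\Pi(x)=(x-a_1)(x-a_2)(x-a_3).
$$
For polynomials $S$ and $\xi$, write $\partial_S\xi=S\xi'+\frac12S'\xi$. We begin with a statement about a polynomial Pell equation, which depends on the positivity of the $a_j$.

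\begin{proposition}\label{pell}
Let $n>0$ and $E\in\C$, and let $P,R$ be monic polynomials with $PR=\Pi(x)(x-E)$. Then the system
$$
\partial_P\xi+nx\eta=0,\qquad \partial_R\eta+nx\xi=0
$$
has no nonzero polynomial solution $(\xi,\eta)$.
\end{proposition}

\begin{proof}
In a nonzero solution both $\xi$ and $\eta$ are nonzero. Put $Y=P\xi^2$ and $Z=R\eta^2$. Then
$$
Y'=Z'=-2nx\,\xi\eta,\qquad YZ=\Pi(x)(x-E)(\xi\eta)^2 .
$$
The quartic $\Pi(x)(x-E)$ has at least three distinct roots and is therefore not a square. So the constant $Y-Z$ is nonzero, and we may assume that it equals $1$.

Let $K$ be the convex hull of the zeros of $YZ$. At a critical point of $Y$, one of $Y$ and $Z$ does not vanish. By the Gauss--Lucas theorem for that polynomial, the point lies in $K$ and is not an extreme point of $K$. Since the zeros of $\xi\eta$ are critical points, the extreme points of $K$ are among $a_1,a_2,a_3,E$. Since $0$ is a critical point and the $a_j$ are positive, $E$ must be real and negative. Hence $Y$ and $Z$ have only real zeros. They are real polynomials, because $Y=1$ at the zeros of $Z$.

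A nonconstant real polynomial $S$ with only real zeros satisfies $(S'/S)'<0$ at the real points where $S\ne0$. Thus $SS''<0$ at such a point if it is critical. We apply this at $x=0$ to $Y$ and $Z$, which do not both vanish there. We first obtain $Y''(0)\ne0$, and then
$$
Y(0)Z(0)=a_1a_2a_3E\,\bigl(Y''(0)/2n\bigr)^2<0 .
$$
But $Y(0)$ and $Z(0)$ must both have the sign opposite to that of $Y''(0)=Z''(0)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top} {\rm(1)}]
Suppose that the kernel is nonzero. By the Peter--Weyl theorem there is a nonzero homogeneous harmonic polynomial $h$ of degree $l\ge1$ such that all functions $g\mapsto h(g^{-1}w)$, $w\in\C^3$, lie in the kernel. Right translations by diagonal matrices are isometries, so we may assume that $h$ is even or odd in each variable. Being harmonic, $h$ does not vanish identically on the null cone. Put $n=l/2$.

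\smallskip
{\it Step 1: the motion of a null vector.}
Let $a_2<E<a_3$, and let $g(t)$ be a geodesic with $|\mu|=1$ and $\la A\mu,\mu\ra=E$. The vector $g\mu$ is constant. Choose a null vector $w$ perpendicular to it with $w\times g\mu=iw$ and $\la w,\bar w\ra=2$. Put
$$
\nu=g^{-1}w,\qquad q=\la A\nu,\nu\ra,\qquad b=\la A\mu,\nu\ra,\qquad x=\tr A-\la A\nu,A\nu\ra/q .
$$
Solving the Vandermonde system for the $\nu_j^2$ gives
\begin{equation}\label{eq:nu}
\nu_j^2=\frac{q\,(a_j-x)}{\Pi'(a_j)},\qquad j=1,2,3 .
\end{equation}
Since $\mu$ is not constant, neither is the line $\C\nu$. Hence the analytic function $q$ is not identically zero, and $x$ is not constant.

Expand in the basis $\mu,\nu,\bar\nu/2$. With $r=\la A\nu,\bar\nu/2\ra$ we have $\tr A=E+2r$ and $\la A\nu,A\nu\ra=b^2+2qr$. Therefore
\begin{equation}\label{eq:motion}
b^2=q(E-x),\qquad \dot\nu=\nu\times A\mu=iE\nu-ib\mu,\qquad \dot q=2ixq .
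\end{equation}
Let $y=\dot x/2i$. The logarithmic derivative of \eqref{eq:nu} yields
$$
b\mu_j=\nu_j\Bigl(E-x-\frac{y}{x-a_j}\Bigr).
$$
We square this and sum over $j$. By \eqref{eq:nu}, the sums $\sum\nu_j^2(x-a_j)^{-k}$ vanish for $k=0,1$ and equal $-q/\Pi(x)$ for $k=2$. The result is
\begin{equation}\label{eq:curve}
y^2=\Pi(x)(x-E).
\end{equation}

Thus $x$ extends to an elliptic function of order two, with period lattice $\Lambda$ say, and $(x,y)$ identifies $\C/\Lambda$ with the smooth completion of the curve \eqref{eq:curve}. The function $2ix$ has two simple poles $t_+$ and $t_-$ modulo $\Lambda$, with residues $-1$ and $1$. By \eqref{eq:motion}, $q$ is meromorphic on $\C$, with simple poles on $t_++\Lambda$, simple zeros on $t_-+\Lambda$, and no other zeros or poles. The right side of \eqref{eq:nu} has even order at every point. So the $\nu_j$ are meromorphic, their only poles are simple poles on $t_++\Lambda$, and translation by an element of $\Lambda$ multiplies each of them by a constant.

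\smallskip
{\it Step 2: closed geodesics.}
For real $t$, the point $(\mu_1,\mu_2)$ runs periodically around the ellipse $(a_3-a_1)\mu_1^2+(a_3-a_2)\mu_2^2=a_3-E$. Let $2\tau$ be the period and $\delta=\diag(-1,-1,1)$. Then
$$
\mu(t+\tau)=\delta\mu(t),\qquad \nu(t+\tau)=e^{i\vartheta}\delta\nu(t)
$$
for a real constant $\vartheta$. Hence $\tau\in\Lambda$. We have $\mathrm{Re}(\nu_j\bar\nu_k)=\la e_j,e_k\ra-\mu_j\mu_k$, so \eqref{eq:nu} shows that $x$ determines $\mu_1^2$ on the real axis. As $\tau$ is the least positive period of $\mu_1^2$, it follows that $\Lambda=\Z\tau+\Z\tau'$ for some $\tau'$.

By \eqref{eq:motion},
$$
\frac{d}{dt}\arg\nu_3=\frac{a_1\mu_1^2+a_2\mu_2^2}{\mu_1^2+\mu_2^2}\ge a_1 .
$$
Taking for $\vartheta$ the integral of this over $[0,\tau]$, we obtain a continuous function of $E$. It tends to infinity as $E\to a_2$, since the orbit then approaches an equilibrium and $\tau\to\infty$. Now $h\circ\delta=\varepsilon h$ with $\varepsilon=\pm1$. Consequently $\varepsilon e^{il\vartheta}=1$ for infinitely many $E$, and we fix one of these values. The geodesic is closed, because $\vartheta\in\pi\mathbb{Q}$ and $\nu$ determines $g$. The function $F=h(\nu)$ therefore satisfies
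\begin{equation}\label{eq:mean}
F(t+\tau)=F(t),\qquad \int_0^\tau F\,dt=0 .
\end{equation}

\smallskip
{\it Step 3: a primitive of $F$.}
Let $J$ be the set of indices of the variables in which $h$ is odd. Put
$$
P=\prod_{j\in J}(x-a_j),\qquad R=(x-E)\,\Pi/P,\qquad \Phi=q^{(l-|J|)/2}\prod_{j\in J}\nu_j .
$$
By \eqref{eq:nu}, $h(\nu)=p(x)\Phi$ on the null cone, where $p$ is a nonzero polynomial that does not depend on $E$. Both $F$ and $\Phi$ have period $\tau$, and translation by $\tau'$ multiplies them by the same constant $\zeta$.

Consider a meromorphic function $U$ with these multipliers whose only poles lie on $t_++\Lambda$ and have order at most $l$. Then $U/\Phi$ is elliptic. Away from $t_\pm$ it has at most simple poles, at the points $x=a_j$, $j\in J$. Separating its even and odd parts under $y\mapsto-y$, we obtain
$$
U=\Bigl(\xi(x)+\eta(x)\frac{y}{P(x)}\Bigr)\Phi
$$
with polynomials $\xi,\eta$ whose degrees are bounded in terms of $l$. The squares of $\Phi$ and $y\Phi/P$ are constant multiples of $Pq^l$ and $Rq^l$. Hence \eqref{eq:motion} and \eqref{eq:curve} give
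\begin{equation}\label{eq:dU}
\frac{\dot U}{2i}=(\partial_R\eta+nx\xi)\,\Phi+(\partial_P\xi+nx\eta)\,\frac{y\Phi}{P}.
\end{equation}
If $\zeta$ were $1$, the choice $U=1$ would contradict Proposition \ref{pell}. So $\zeta\ne1$.

The function $F$ has at most one pole modulo $\Lambda$, and none on the real axis. Integration around a period parallelogram and \eqref{eq:mean} show that its residue vanishes. Thus $2iF$ has a meromorphic primitive $U$ of period $\tau$. The difference $U(t+\tau')-\zeta U(t)$ is constant, and since $\zeta\ne1$ we can make it zero by adding a constant to $U$. Now \eqref{eq:dU} yields
\begin{equation}\label{eq:system}
\partial_P\xi+nx\eta=0,\qquad \partial_R\eta+nx\xi=p .
\end{equation}

\smallskip
{\it Step 4: varying $E$.}
Let $\mathcal W$ be the finite dimensional space of pairs $(\xi,\eta)$ that obey the degree bound and the first equation in \eqref{eq:system}. It does not depend on $E$. The left side of the second equation is a linear map $L_E=L-EL'$ on $\mathcal W$, where $L'(\xi,\eta)=\partial_{\Pi/P}\eta$. By Proposition \ref{pell}, $L_E$ is injective for every complex $E$. The condition $p\in L_E\mathcal W$ is therefore the vanishing of certain minors, which are polynomials in $E$. It holds for infinitely many $E$, hence for all. By Cramer's rule the preimage of $p$ is a rational function of $E$ without poles, that is, a polynomial
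$$
w_0+w_1E+\dots+w_dE^d,\qquad w_k\in\mathcal W,\quad w_d=(\xi,\eta)\ne0 .
$$
Comparing coefficients of $E^{d+1}$ gives $\partial_{\Pi/P}\eta=0$.

For nonzero $S$ and $\varphi$, the degree of $\partial_S\varphi$ is $\deg S+\deg\varphi-1$ unless both are constant. If $P=\Pi$, then $\eta$ is constant, and $\partial_\Pi\xi=-nx\eta$ forces $w_d=0$. So $P\ne\Pi$ and $\eta=0$. Now $\partial_P\xi=0$ shows that $P=1$ and that $\xi$ is a nonzero constant. If $d\ge1$, then $nx\xi=Lw_d=L'w_{d-1}$ is in the image of $\partial_\Pi$, which contains no polynomial of degree one. Hence $d=0$ and $p=n\xi x$.

Since $P=1$, the number $n$ is an integer and $\Phi=q^n$. By \eqref{eq:nu}, $xq=-\det A\,\la A^{-1}\nu,\nu\ra$. On the null cone, $h$ is therefore a nonzero multiple of
$$
\la A^{-1}\nu,\nu\ra\,\la A\nu,\nu\ra^{n-1}.
$$
Finally take the closed geodesic $\exp(te_3)$ and $w=(1,0,i)$, so that $\nu=(\cos t,-\sin t,i)$. Then $\la A^{-1}\nu,\nu\ra>0$ and $\la A\nu,\nu\ra<0$ for all $t$. The integral of $h(\nu)$ is not zero, a contradiction.
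\end{proof}

\begin{proof}[Proof of Theorem \ref{top} {\rm(2)}]
Normalize $a_1=a_2=1$ and $a_3=1+c$, so that $0<|c|<1$. By \eqref{eq:euler} the geodesics are
\begin{equation}\label{eq:berger}
g\exp(t\mu)\exp(tc\mu_3e_3),\qquad |\mu|=1 .
\end{equation}
Let $h(w)=(w_1+iw_2)w_3$ and $f(g)=h(g^{-1}e_3)$. Along \eqref{eq:berger}, $f$ equals
$$
e^{-ic\mu_3t}\,h\bigl(\exp(-t\mu)g^{-1}e_3\bigr).
$$
The second factor is a trigonometric polynomial with integer frequencies. Since $h$ is harmonic, its constant term is a multiple of $h(\mu)$. If $\mu_3=0$, this term vanishes. If $\mu_3\ne0$, then $c\mu_3$ is not an integer. In both cases $f$ has mean zero.
\end{proof}

\begin{remark}\label{spheres}
On a sphere, injectivity depends on the homogeneous metric. The metrics just considered lift to $\SU(2)$ and have a kernel there too. For transcendental $c>1$, however, $\SU(2)$ has property (I). Indeed, the kernel is also invariant under right translation by $\exp(\R e_3)$. If nonzero, it contains a diagonal matrix coefficient of some spin $l$ and weight $k$. Let $g\mu=e_3$ and $\mu_3=-1/c$. Then \eqref{eq:berger} is the closed geodesic $\exp(te_3)g\exp(-te_3)$, on which this coefficient has the constant value
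$$
\Bigl(\frac{1+\mu_3}{2}\Bigr)^{|k|}P^{(0,2|k|)}_{l-|k|}(\mu_3).
$$
This is nonzero because the Jacobi polynomial has rational coefficients.
\end{remark}

\section{Proof of Theorem \ref{euler}}\label{sec:euler}

The theorem will be reduced to the following special case.

\begin{proposition}\label{flag}
The flag manifold $\SU(3)/T$ has property {\rm(I)} for every invariant metric.
\end{proposition}

\begin{proof}
Let $a_{12},a_{13},a_{23}$ be the eigenvalues of $B^{-1}$ on the root planes. If they are equal, we use Proposition \ref{flats} (4). If they are distinct, we apply Theorem \ref{top} (1) to the manifold of real flags, which is fixed by complex conjugation and is covered by $\SO(3)$. We may therefore assume that $a_{13}=a_{23}=1$ and $a_{12}=1+c$, where $c>-1$ and $c\ne0$.

Let $X_0$ denote the component of $X\in\m$ in the root plane belonging to $a_{12}$. By \eqref{eq:euler}, the curves $g\exp(tX)\exp(tcX_0)o$ are geodesics. Let $\SU(2)\subset\SU(3)$ be the upper left block, and put $d_s=\diag(e^{is},e^{-is},1)$. Choose $k\in\SU(2)$ such that $k^{-1}\diag(1,-1,0)k$ has zero diagonal. Let
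$$
S=\begin{pmatrix}1&0&a\\0&-1&b\\a&b&0\end{pmatrix},\qquad a,b\in\R,
$$
and let the rows of $g\in\SO(3)$ be eigenvectors of $S$ with eigenvalues $\lambda,\lambda',\lambda''$. Taking $X=(d_sk)^{-1}(iS)(d_sk)$, we see that for every $s$ the curve
\begin{equation}\label{eq:flaggeo}
\gamma_s(t)=\diag(e^{i\lambda t},e^{i\lambda't},e^{i\lambda''t})\,g\,d_{ct+s}\,k\,o
\end{equation}
is a geodesic. It is closed if the eigenvalues lie in $c\,\mathbb{Q}$.

Suppose that the kernel is nonzero, and regard its elements as functions on $\SU(3)$. It contains a highest weight vector $f$ for left translations. This is a polynomial of bidegree $(p,q)$ in the first row $u$ and the conjugate $\bar w$ of the third row. After conjugating $f$ and interchanging rows if necessary, we have $p\ge q$.

The functions of this bidegree form an irreducible module for right translations. By the Gelfand--Tsetlin branching rule \cite{Zh}, its restriction to $\U(2)$ is multiplicity free, with highest weight vectors
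\begin{equation}\label{eq:monomial}
u_1^{r}\,u_3^{p-r}\,\bar w_2^{r'}\,\bar w_3^{q-r'},\qquad 0\le r\le p,\quad 0\le r'\le q .
\end{equation}
Since $f$ is $T$-invariant, it involves only summands with $3(r-r')=2(p-q)$, and its component in each of them has weight zero. Let $N$ be the largest value of $r+r'$ that occurs. Then $N>0$. Otherwise $f$ would be constant on the totally geodesic spheres $g\,\SU(2)o$ and hence zero.

In the space of binary forms of degree $N$, the vector of weight zero is $(z_1z_2)^{N/2}$. Its image under $k$ has a nonzero component of highest weight, because the four entries of $k$ in $\SU(2)$ are nonzero. Thus
$$
f(g\,d_s\,k)=\sum_{|j|\le N}f_j(g)e^{ijs},
$$
where $f_N$ is a nonzero multiple of a monomial \eqref{eq:monomial}. Along \eqref{eq:flaggeo} we have
$$
f(\gamma_s(t))=\sum_{|j|\le N}f_j(g)\,e^{ijs}\,e^{i(p\lambda-q\lambda''+cj)t}.
$$
If $\gamma_s$ is closed, the mean of this over $t$ vanishes for every $s$. To reach a contradiction, it suffices to find $S$ and $g$ with eigenvalues in $c\,\mathbb{Q}$ such that
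\begin{equation}\label{eq:resonance}
p\lambda-q\lambda''=-cN\qquad\text{and}\qquad f_N(g)\ne0 .
\end{equation}

Let $\Omega$ be the open convex subset of the plane $\lambda_1+\lambda_2+\lambda_3=0$ given by $\lambda_1>1>\lambda_2>-1>\lambda_3$. Every point of $\Omega$ is the spectrum of a matrix $S$ with $ab\ne0$: take $2a^2=-\prod(1-\lambda_j)$ and $2b^2=\prod(-1-\lambda_j)$. The eigenvectors $(a/(\lambda_j-1),b/(\lambda_j+1),1)$ have no zero entries, so $f_N(g)\ne0$ for every ordering of them. The equation in \eqref{eq:resonance} defines a line on which the points with coordinates in $c\,\mathbb{Q}$ are dense. It is therefore enough that this line meets $\Omega$ for some ordering.

The closure of $\Omega$ contains $(2,-1,-1)$, $(1,1,-2)$ and $(t,0,-t)$ for $t\ge1$. If $q>0$, it follows from $p\ge q$ that $p\lambda_2-q\lambda_3$ takes every positive value on $\Omega$ and that $p\lambda_2-q\lambda_1$ takes every negative value. Since $cN\ne0$, this case is settled.

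If $q=0$, then $N=2p/3$, and we need $\lambda=-2c/3$. This number is less than $1$, and it occurs as $\lambda_2$ or $\lambda_3$ unless $c=3/2$. For $c=3/2$ take $a=\sqrt2$ and $b=0$. The eigenvalues are then $2,-1,-1$, and $(-1,0,\sqrt2)$ is an eigenvector for $-1$ with $u_1u_3\ne0$. So \eqref{eq:resonance} holds here as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euler}]
Round spheres do not have property (I). Conversely, assume that $M$ does not have it. By the theorem of Hopf and Samelson, the Euler characteristic of $G/H$ is nonzero exactly when $H$ contains a maximal torus $T$ of $G$. We let $G$ act almost effectively, so that it is semisimple. By Proposition \ref{restrict} we may pass to the universal cover and assume that $H$ is connected. This loses nothing, since the only proper quotient of a round sphere of even dimension is the projective space. By Proposition \ref{flats} (1), $G$ is simple.

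Let $\hat f=0$ and $f(o)=1$. The Weyl group $W$ permutes the fixed points of $T$, and we put $\varepsilon(w)=f(wo)$. If $\alpha\in\cR_\h$, then the reflection $s_\alpha$ fixes $o$. If $\alpha\in\cR_\m$, then $\SU(2)_\alpha o$ is a component of the fixed point set of $(\ker\alpha)^0$. It is a totally geodesic immersed round two-sphere on which $o$ and $s_\alpha o$ are antipodal. Applying Theorem \ref{Funk} to its translates, as in \cite{KTV}, we find
$$
\varepsilon(ws_\alpha)=\varepsilon(w)\quad(\alpha\in\cR_\h),\qquad
\varepsilon(ws_\alpha)=-\varepsilon(w)\quad(\alpha\in\cR_\m).
$$
Hence $\varepsilon$ is a character of $W$, and $\cR_\h$ is $W$-invariant.

Roots of the same length are conjugate under $W$. When there are two lengths, the short roots do not form a closed subsystem. Therefore either $\cR_\h$ is empty, or there are two lengths and $\cR_\h$ consists of the long roots.

In the first case, type $A_1$ gives $S^2$, and Proposition \ref{flats} excludes $B_2$ and $G_2$. In the second case, $B_n$ and $G_2$ give $S^{2n}$ and $S^6$. These spheres are isotropy irreducible and hence round. There remain the other types in the first case, and $C_n$, $n\ge3$, and $F_4$ in the second. In all of them, two adjacent simple roots span a plane subsystem of type $A_2$ contained in $\cR_\m$. The corresponding fixed point set is covered by $\SU(3)/T$ with an invariant metric, which contradicts Propositions \ref{flag} and \ref{restrict}.
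\end{proof}

\section{Proof of Theorem \ref{go}}\label{sec:go}

In this section, $M=G/H$ is a geodesic orbit space for $G$ that does not have property (I). After passing to finite covers, we may assume that $H$ is connected and that $G$ is the product of a torus and a simply connected group. Choose maximal tori $T_H\subset H$ and $T\supset T_H$ of $G$.

The group $L=Z_G(T_H)/T_H$ has rank $\dim T-\dim T_H$ and covers $M^{T_H}$. By Proposition \ref{gofacts} (1), its one-parameter subgroups are geodesics, so its metric is bi-invariant. Proposition \ref{restrict} now shows that
\begin{equation}\label{eq:corank}
\dim T-\dim T_H\le1\qquad\text{and}\qquad L\not\cong\SO(3).
\end{equation}

\begin{proposition}\label{ranktwo}
Suppose that $G$ has rank two, $H$ has rank one and $\dim M>1$. The action need not be almost effective. Then one of the following holds.

{\rm(a)} $\g=\R\oplus\su(2)$ and $\h$ is a line not contained in $\su(2)$.

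{\rm(b)} $\g=\su(2)\oplus\su(2)$ and $\h$ is diagonal.

{\rm(c)} $\g=\su(3)$ and $\h$ is the standard $\su(2)$.

{\rm(d)} $\g=\fsp(2)$ and $\h$ is the standard $\fsp(1)$.

{\rm(e)} $\g=\su(2)\oplus\su(2)$ and $\h$ is one of the summands.
\end{proposition}

\begin{proof}
Suppose first that $\h$ is a line. Then $T$ preserves the metric by Proposition \ref{gofacts} (2), and $\cR_\m=\cR$. By Proposition \ref{flats}, $\g$ is not semisimple, so $\g=\R\oplus\su(2)$. If $\h\subset\su(2)$, then $M$ is a Riemannian product $S^1\times S^2$ and contains a flat totally geodesic torus. This leaves (a).

Now let $\h\cong\su(2)$. We must exclude $\so(3)\subset\su(3)$, two embeddings into $\fsp(2)$, and all embeddings into $\g_2$. The space $\SU(3)/\SO(3)$ is symmetric of rank two and contains a flat totally geodesic torus. If $\h\subset\fsp(2)$ acts on $\C^4$ as $\C^2\oplus\C^2$, then $Z_G(T_H)=\U(2)$ and $L=\SO(3)$, contrary to \eqref{eq:corank}.

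If $G=G_2$, let $\sigma$ be the involution in $T_H$. Its centralizer is $\SO(4)=\SU(2)\cdot\SU(2)$, and $\sigma$ is the element $-1$ of both factors. By the cases already treated, $M^\sigma$ is of type (b) or (e), and so it is round. One of the factors acts transitively on it, and $\sigma$ fixes $o$. Hence $M^\sigma$ is covered by a round $\R P^3$, which is impossible.

There remains the Berger space, where $\h\subset\fsp(2)$ is irreducible on $\C^4$. Let $\alpha,\beta$ be the simple roots. We may assume that $\ft_H=\ker(\alpha-\beta)$ and that $\h_\C$ contains a sum $E_{-\alpha}+E_{-\beta}$ of nonzero root vectors. The weight $\chi=\alpha-\beta$ is primitive. There is a nonzero $H$-fixed vector $v$ in an irreducible $G$-module such that all matrix coefficients of $v$ lie in the kernel. Write $v=\sum_{k\in\Z}v_k$, where $v_k$ has weight $k\chi$.

The circle $To=M^{T_H}$ is a closed geodesic, and integration over it gives $v_0=0$. After interchanging $\alpha$ and $\beta$ if necessary, there is thus a $k>0$ with $v_k\ne0$ and $v_{k-1}=0$. The component of weight $k\chi-\alpha$ in the equation $(E_{-\alpha}+E_{-\beta})v=0$ reads $E_{-\alpha}v_k=0$. This is impossible, since $\la k\chi,\alpha^\vee\ra>0$.
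\end{proof}

\begin{proof}[Proof of Theorem \ref{go}]
We let $G$ act almost effectively and show that $M$ is covered by a sphere. If $T_H=T$, this follows from Theorem \ref{euler}. By \eqref{eq:corank} we may therefore assume that $\ft=\ft_H\oplus\R z$ with $0\ne z\in\m$.

Let $\alpha$ be a root that is not parallel to $z$, and let $K$ be the identity component of $T_H\cap\ker\alpha$. Then $M^K$ is a geodesic orbit space for the rank two group $Z_G(K)/K$, with isotropy group of rank one. The roots of this group are the roots of $G$ in the plane spanned by $z$ and $\alpha$. Either $M^K$ is a circle, or Proposition \ref{ranktwo} assigns to this plane one of the types (a)--(e). Inspection of these cases shows that $\g_\alpha\subset\h$ whenever $\alpha\perp z$. Thus $\h$ contains
$$
\h_0=\ft_H+\sum_{\alpha\perp z}\g_\alpha .
$$
Moreover, $\h$ is the sum of its weight spaces under $T_H$, so it is spanned by $\h_0$ and the diagonal subalgebras belonging to the planes of type (b).

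\smallskip
{\it Case 1: $z$ is parallel to a root $\gamma$.}
Every plane then has type (d) or (e), and $\h=\h_0$. Each root other than $\pm\gamma$ is orthogonal to $\gamma$ or spans with it a system $B_2$ in which $\gamma$ is long. So $\gamma$ is a long root of a simple factor whose long roots are pairwise orthogonal or opposite. This factor is $\fsp(n)$, $n\ge1$. The complementary ideal lies in $\h_0$, and $M=\Sp(n)/\Sp(n-1)$ is a sphere.

\smallskip
{\it Case 2: $z$ is not parallel to a root, and no plane has type {\rm(b)}.}
Again $\h=\h_0$. By Proposition \ref{gofacts} (2), $T$ preserves the metric, and $\cR_\h=\cR\cap z^\perp$. If $\cR_\m$ is empty, then $M$ is a circle. Otherwise, order the roots so that $z$ is dominant. Two simple roots in $\cR_\m$ would span a plane subsystem contained in $\cR_\m$, which Proposition \ref{flats} forbids. So there is exactly one simple root $\alpha$ in $\cR_\m$. Let $\g'$ be the simple factor containing it, and let $\delta$ be the highest root of $\g'$.

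If $\delta=\alpha$, then $\g'=\su(2)$. If not, Proposition \ref{flats} leaves two possibilities for the plane subsystem spanned by $\alpha$ and $\delta$. Either it has type $A_2$ and $\delta-\alpha\in\cR_\h$, or it has type $B_2$, the root $\alpha$ is short, and $\delta-2\alpha\in\cR_\h$. In both cases $\alpha$ is joined to $-\delta$ in the extended Dynkin diagram. In the first it has coefficient one in $\delta$, and so it is an end node of $A_n$. In the second it is short, and so it is the first node of $C_n$; see the plates in \cite{Bo}.

Since $\alpha$ is not orthogonal to $z$, we have $\g'+\h=\g$. The pair $(\g',\g'\cap\h)$ is $(\su(n+1),\su(n))$ or $(\fsp(n),\fsp(n-1))$. Hence $M$ is covered by a sphere.

\smallskip
{\it Case 3: $z$ is not parallel to a root, and some plane has type {\rm(b)}.}
Let $\pm\alpha,\pm\beta$ be its roots and $\mathfrak d\subset\h$ the diagonal subalgebra. We choose the signs so that $\alpha^\vee-\beta^\vee\in\ft_H$, and we may take $z=\alpha+\beta$. The center of $\g$ lies in $\h$, so $G$ is semisimple and simply connected. Write $\alpha+\beta=k\chi$ with $\chi$ a primitive weight and $k$ a positive integer. Then $T_H$ is the kernel of the character $\chi$, and $\la\chi,\alpha^\vee\ra=2/k$. If $k=1$, the element $-1$ of $\SU(2)_\alpha$ lies in $T_H$, and $M^K$ is covered by a round $\R P^3$. Therefore $k=2$ and
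$$
\chi=\tfrac12(\alpha+\beta).
$$

Suppose that $\alpha$ and $\beta$ belong to different simple factors. Then $\alpha/2$ and $\beta/2$ are weights, so $\alpha$ and $\beta$ are long roots of symplectic factors. There is no other plane of type (b), and we obtain
$$
G=\Sp(n)\times\Sp(n'),\qquad H=\Delta\Sp(1)\times\Sp(n-1)\times\Sp(n'-1).
$$
If $n$ or $n'$ equals one, then $M$ is a sphere. Otherwise, let $\Sigma\subset H$ consist of $\Sp(n-2)\times\Sp(n'-2)$ and the pairs $(uI_n,uI_{n'})$ with $u\in\Sp(1)$. Then $\g^\Sigma=\so(2)\oplus\so(2)\subset\m$, so $M^\Sigma$ is a flat two-torus. This is impossible.

Suppose finally that $\alpha$ and $\beta$ belong to the same factor. Then $G$ is simple. Normalize the long roots to have squared length two, so that $|\chi|^2\le1$. The weight $\chi$ is not parallel to a root, and $s_\alpha s_\beta\chi=-\chi$. By the plates in \cite{Bo}, the nonzero dominant weights of length at most one that are not parallel to roots belong to the following modules: the standard module of $A_n$, $n\ge2$, and its dual; the vector module of $D_n$, $n\ge3$, and its images under triality; and the spin modules of $B_3$ and $B_4$. The weights of the first kind are not conjugate to their negatives.

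Hence $\chi$ is an extreme weight of a real module $V$ of dimension $2n$, $8$ or $16$. In each case $G$ is transitive on the unit sphere of $V$, and the isotropy algebra is $\so(2n-1)$, $\g_2$ or $\so(7)$, respectively. The weights $\frac12(\pm\alpha\pm\beta)$ define a submodule $\R^4$ for $\su(2)_\alpha\oplus\su(2)_\beta=\so(4)$, in which $\mathfrak d$ fixes a unit vector $v$. This vector has only the weights $\pm\chi$, so it is also fixed by $\h_0$.

Now $\h_0$ is $\so(2n-2)$, $\su(3)$ or $\su(4)$, respectively, and is a maximal subalgebra of the isotropy algebra $\g_v$. It does not contain $\mathfrak d$, and hence $\g_v\subset\h$. In the first two cases $\g_v$ is maximal in $\g$. In the third it has the largest dimension possible for a compact Lie algebra of rank three. Thus $\h=\g_v$, and $M$ is the unit sphere of $V$.
\end{proof}

\section{Conjecture}

Our results do not cover all homogeneous metrics. We expect that the geodesic orbit hypothesis in Theorem \ref{go} can be dropped.

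\begin{conjecture}
The Funk transform is injective on every compact homogeneous Riemannian manifold that is not covered by a manifold diffeomorphic to a sphere.
\end{conjecture}

\begin{remark}
When the ranks of $G$ and $H$ differ by at least two, the fixed point set $M^{T_H}$ reduces the conjecture to left-invariant metrics on compact groups of rank at least two. For the excluded spaces no purely topological answer is possible, as Theorem \ref{top} and Remark \ref{spheres} show.
\end{remark}

\begin{thebibliography}{KTV}

\bibitem[BB]{BB} L.~B\'erard-Bergery, {\it Les vari\'et\'es riemanniennes homog\`enes simplement connexes de dimension impaire \`a courbure strictement positive}, J. Math. Pures Appl. {\bf 55} (1976), 47--67.

\bibitem[Be]{Be} M.~Berger, {\it Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive}, Ann. Scuola Norm. Sup. Pisa {\bf 15} (1961), 179--246.

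\bibitem[Bo]{Bo} N.~Bourbaki, {\it Lie Groups and Lie Algebras, Chapters 4--6}, Springer, 2002.

\bibitem[Fu]{Fu} P.~Funk, {\it \"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien}, Math. Ann. {\bf 74} (1913), 278--300.

\bibitem[Gr]{Gr} E.~L.~Grinberg, {\it Integration over minimal spheres in Lie groups and symmetric spaces of compact type}, in: 75 Years of Radon Transform, International Press, 1994.

\bibitem[He]{He} S.~Helgason, {\it The Radon Transform}, second edition, Birkh\"auser, 1999.

\bibitem[Il]{Il} J.~Ilmavirta, {\it On Radon transforms on compact Lie groups}, Proc. Amer. Math. Soc. {\bf 144} (2016), 681--691; arXiv:1410.2114.

\bibitem[KTV]{KTV} S.~Klein, G.~Thorbergsson and L.~Verh\'oczki, {\it On the Funk transform on compact symmetric spaces}, arXiv:0903.4754.

\bibitem[KV]{KV} O.~Kowalski and L.~Vanhecke, {\it Riemannian manifolds with homogeneous geodesics}, Boll. Un. Mat. Ital. B (7) {\bf 5} (1991), 189--246.

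\bibitem[Ni]{Ni} Yu.~G.~Nikonorov, {\it On the structure of geodesic orbit Riemannian spaces}, Ann. Global Anal. Geom. {\bf 52} (2017), 289--311.

\bibitem[St]{St} R.~S.~Strichartz, {\it Radon inversion---variations on a theme}, Amer. Math. Monthly {\bf 89} (1982), 377--384, 420--423.

\bibitem[Wa]{Wa} N.~R.~Wallach, {\it Compact homogeneous Riemannian manifolds with strictly positive curvature}, Ann. of Math. {\bf 96} (1972), 277--295.

\bibitem[WZ]{WZ} B.~Wilking and W.~Ziller, {\it Revisiting homogeneous spaces with positive curvature}, arXiv:1503.06256.

\bibitem[XD]{XD} M.~Xu and S.~Deng, {\it Normal homogeneous Finsler spaces}, arXiv:1411.3053.

\bibitem[Zh]{Zh} D.~P.~Zhelobenko, {\it Compact Lie Groups and Their Representations}, Amer. Math. Soc., 1973.

\end{thebibliography}

\end{document}
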